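\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\alt}{\mathfrak A}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{Flat canonical connections in almost Hermitian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the almost Hermitian manifolds with totally skew-symmetric Nijenhuis tensor whose first canonical connection is flat. Locally they are the products of a Euclidean factor and a group $K\times K$, with $K$ compact semisimple, carrying an explicit left invariant structure. If the curvature is only assumed to be pair symmetric, the Euclidean factor is replaced by an arbitrary nearly K\"ahler manifold. The structure on $K\times K$ comes from a two-dimensional commutative associative algebra. By deforming this algebra we obtain, for every Gauduchon connection, compact examples on which it is flat and which are not even quasi-K\"ahler.
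\end{abstract}

\maketitle

\section{Introduction}

The {\it first canonical connection} of an almost Hermitian manifold $(M,J,g)$ is
\[
\nabla^1_XY=\tfrac12\left(\nabla^g_XY-J\nabla^g_XJY\right),
\]
where $\nabla^g$ is the Levi-Civita connection \cite{Li}. Together with the Chern connection it spans Gauduchon's line $D^t$, $t\in\rr$, of canonical Hermitian connections \cite{Ga}. Here $D^0=\nabla^1$, $D^1$ is the Chern connection and $D^{-1}$ is the Bismut connection.

For compact $M$ and integrable $J$, it is known when one of these connections is flat. Chern flat manifolds are quotients of complex Lie groups \cite{Bo}. Bismut flat manifolds are covered by Lie groups with a bi-invariant metric \cite{WYZ}, a result which rests on the Cartan--Schouten theorem on flat metric connections with skew torsion \cite{CS,AF}. For $t\neq\pm1$, flatness forces the metric to be K\"ahler. This was conjectured, and proved for a range of $t$ containing $0$, by Yang and Zheng \cite{YZ}, and was proved in general by Lafuente and Stanfield \cite{LS}. See also \cite{VYZ} for Lie groups and \cite{GK} for the local study of the case $t=0$. Andrada, Barberis and Dotti \cite{ABD} had shown that a Hermitian Lie algebra with $\nabla^1=0$ is abelian, and had asked for non-K\"ahler examples of flat first canonical connections.

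Compact examples must therefore be non-integrable. The known ones that we are aware of are the quasi-K\"ahler Chern flat nilmanifolds of \cite{DLV}, on which the Gauduchon line reduces to a point. We work instead in the Gray--Hervella class $G_1$ \cite{GH}, where the Nijenhuis tensor is totally skew-symmetric. This class contains all Hermitian and all nearly K\"ahler manifolds, and consists exactly of the structures admitting a Hermitian connection with skew torsion \cite{FI}.

In the first part of the article we attach to each $t$ a two-dimensional commutative associative algebra $\cA_t$. For every compact Lie algebra $\fk$, the Lie algebra $\fk\otimes\cA_t$ has a structure of class $G_1$ with $D^t=0$ (Proposition~\ref{model}). Thus, once integrability is relaxed, the Yang--Zheng rigidity fails for {\it every} $t$ (Corollary~\ref{compact}). The Chern flat complex semisimple groups and the Bismut flat groups $K\times K$ turn out to lie in a single family. Theorem~\ref{parallel} shows that, for $t\neq\pm1$, this construction gives all flat structures of class $G_1$ with parallel torsion.

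In the second part we prove our main result, an analogue of the Cartan--Schouten theorem for $\nabla^1$. It assumes no homogeneity, compactness or parallelism. According to Theorem~\ref{main}, a manifold of class $G_1$ has pair symmetric first canonical curvature if and only if it is locally the product of a nearly K\"ahler manifold and a group $K\times K$ with Lie algebra $\fk\otimes\cA_0$. In particular, $\nabla^1$ is flat if and only if $M$ is locally $\cc^k\times K\times K$ (Corollary~\ref{flat}). The smallest non-K\"ahler example is $S^3\times S^3$, and the seven-sphere of the Cartan--Schouten list has no counterpart. This answers the question of \cite{ABD} completely in the class $G_1$. Outside this class the classification fails (Examples~\ref{tori} and~\ref{triangles}). For $t\neq0,\pm1$ we do not settle the case of non-parallel torsion.

\section{Preliminaries}

We fix the notation and derive the identities used in both parts. Manifolds are assumed to be connected.

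\subsection{Flat connections with parallel torsion}\label{lie}

For a connection $D$ with torsion $T$ and curvature $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$, put $\{X,Y\}=-T(X,Y)$. The first Bianchi identity reads
\begin{equation}\label{bianchi}
\cyc\Big((D_X\{\,,\})(Y,Z)+\{X,\{Y,Z\}\}\Big)=-\cyc\, R(X,Y)Z,
\end{equation}
where $\cyc$ denotes the cyclic sum. If $R=0$ and $DT=0$, the local parallel vector fields form a Lie algebra $\fg$ with bracket $\{\,,\}$. Then $M$ is locally a Lie group with Lie algebra $\fg$, and parallel tensors correspond to left invariant ones. The identification is global when $M$ is simply connected and has a complete parallel Riemannian metric, because parallel fields are then complete.

Left invariant connections on a Lie group are identified with bilinear maps $\fg\times\fg\to\fg$. The connection $D=0$ is flat and has $\{\,,\}=[\,,]$.

\subsection{The canonical connections}

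Let $(M,J,g)$ be almost Hermitian and let $V=T^{1,0}M$. We extend all tensors complex linearly and use local frames $e_i$ of $V$ with $g(e_i,\bar e_j)=\delta_{ij}$. Repeated indices are summed, and norms are sums over all values of the indices. A connection is Hermitian if it preserves $g$ and $J$.

The difference $\xi=\nabla^g-\nabla^1$ takes values in the skew-symmetric endomorphisms anticommuting with $J$, and this property characterizes $\nabla^1$ among Hermitian connections. The tensor $\xi$ is determined by
\[
B^j_{kl}=g(\xi_{\bar e_j}e_k,e_l),\qquad N_{ikl}=g(\xi_{e_i}e_k-\xi_{e_k}e_i,e_l).
\]
Any tensors $B^j_{kl}=-B^j_{lk}$ and $N_{ikl}=-N_{kil}$ arise in this way from such a $\xi$. Up to a constant factor, $N$ is the Nijenhuis tensor. The structure is {\it of class $G_1$} if $N$ is totally skew-symmetric, {\it quasi-K\"ahler} if $B=0$, and {\it nearly K\"ahler} if both conditions hold. K\"ahler manifolds count as nearly K\"ahler.

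We write $\bar B^{kl}_j$ and $\bar N^{ikl}$ for the conjugates of $B^j_{kl}$ and $N_{ikl}$. We regard $B$ as a skew-symmetric product on $V$, with $B(e_k,e_l)=B^j_{kl}e_j$, and put $B_x=B(x,\cdot)$. Let $\beta$ be the real one-form with values in the skew-Hermitian endomorphisms such that $\beta_x=B_x$ and $\beta_{\bar x}=-B_x^*$ on $V$, for $x\in V$. The Gauduchon connections are $D^t=\nabla^1+t\beta$. Throughout, $q=1-t$.

\begin{lem}\label{recognition}
The torsion of $D^t$ is given by
\begin{equation}\label{torsion}
\{e_i,e_k\}=-2t\,B^l_{ik}e_l+N_{ikl}\,\bar e_l,\qquad
\{\bar e_j,e_k\}=q\big(B^j_{kl}\,\bar e_l-\bar B^{jl}_k\,e_l\big).
\end{equation}
Conversely, suppose that the torsion of a Hermitian connection $D$ has this form, for some tensors $B^j_{kl}=-B^j_{lk}$ and $N_{ikl}=-N_{kil}$. Then $D=D^t$, and $B,N$ are the tensors defined above.
\end{lem}

\begin{proof}
Since $\nabla^g=D^t+\xi-t\beta$ is torsion-free, we have
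\[
\{X,Y\}=(\xi-t\beta)_XY-(\xi-t\beta)_YX,
\]
which is \eqref{torsion}. For the converse, define $\xi$ and $\beta$ from the given tensors. Then $D+\xi-t\beta$ is metric and torsion-free, so it equals $\nabla^g$. As $D-t\beta$ is Hermitian and $\xi$ anticommutes with $J$, we get $D-t\beta=\nabla^1$.
\end{proof}

\subsection{The Bianchi identity in the class $G_1$}

Put $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. The curvature is {\it pair symmetric} if $R(X,Y,Z,W)=R(Z,W,X,Y)$. We use the notation
\[
P^{jl}_{ik}=B^j_{ir}\bar B^{lr}_k,\qquad (W_x)^j_k=x^mx^i\,\bar B^{jr}_m N_{ikr},\qquad \alt_{i,k}F_{ik}=F_{ik}-F_{ki}.
\]

\begin{lem}\label{identities}
Let $M$ be of class $G_1$ and assume that the curvature of $D=D^t$ is pair symmetric. Then $R(e_i,e_k)=0$ and
\begin{gather}
\cyc_{m,i,k}\big(-2tD_mB^l_{ik}+4t^2B^r_{ik}B^l_{mr}+qN_{ikr}\bar B^{rl}_m\big)=0,\label{B1}\\
\cyc_{m,i,k}\big(D_mN_{ikl}-2tB^r_{ik}N_{mrl}-qN_{ikr}B^r_{ml}\big)=0,\label{B2}\\
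\begin{split}
&-2tD_{\bar j}B^l_{ik}+2tqB^r_{ik}\bar B^{jl}_r-N_{ikr}\bar N^{jlr}\\
&\qquad+q\,\alt_{i,k}\big(D_i\bar B^{jl}_k-2tP^{lj}_{ik}-qP^{jl}_{ik}\big)=R_{i\bar jk\bar l}-R_{k\bar ji\bar l},
\end{split}\label{B3}\\
\begin{split}
&D_{\bar j}N_{ikl}-2tqB^r_{ik}B^j_{rl}-2tN_{ikr}\bar B^{jr}_l\\
&\qquad+q\,\alt_{i,k}\big(-D_iB^j_{kl}+\bar B^{jr}_kN_{irl}+qB^j_{kr}B^r_{il}\big)=0.
\end{split}\label{B4}
\end{gather}
\end{lem}

\begin{proof}
The operators $R(X,Y)$ preserve the isotropic bundle $V$. Hence $R(e_i,e_k,X,Y)=R(X,Y,e_i,e_k)=0$. From \eqref{torsion} and its conjugate we compute
\begin{align*}
\{e_m,\{e_i,e_k\}\}&=-2tB^r_{ik}\big(-2tB^l_{mr}e_l+N_{mrl}\bar e_l\big)+qN_{ikr}\big(\bar B^{rl}_me_l-B^r_{ml}\bar e_l\big),\\
\{\bar e_j,\{e_i,e_k\}\}&=-2tqB^r_{ik}\big(B^j_{rl}\bar e_l-\bar B^{jl}_re_l\big)+N_{ikr}\big(-2t\bar B^{jr}_l\bar e_l+\bar N^{jrl}e_l\big),\\
\{e_i,\{e_k,\bar e_j\}\}&=q\bar B^{jr}_k\big(-2tB^l_{ir}e_l+N_{irl}\bar e_l\big)-q^2B^j_{kr}\big(\bar B^{rl}_ie_l-B^r_{il}\bar e_l\big).
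\end{align*}
Equations \eqref{B1} and \eqref{B2} are the $e_l$ and $\bar e_l$ components of \eqref{bianchi} for the triple $(e_m,e_i,e_k)$. Equations \eqref{B3} and \eqref{B4} are the same components for $(\bar e_j,e_i,e_k)$.
\end{proof}

\begin{corol}\label{consequences}
Under the same assumptions:
\begin{enumerate}
\item[(i)] $2t\big(D_{\bar j}B^l_{ik}+D_{\bar l}B^j_{ik}\big)=(t^2-1)\,\alt_{i,k}\big(P^{jl}_{ik}+P^{lj}_{ik}\big)$;
\item[(ii)] $q\,(D_xB)(x,y)=(1+t)\big(W_x-qB_x^2\big)y$ for all $x,y\in V$;
\item[(iii)] if $R=0$ and $\tr B_x=0$ for all $x\in V$, then $|N|^2=q^2|B|^2$.
\end{enumerate}
\end{corol}

\begin{proof}
For (i), symmetrize \eqref{B3} in $j,l$; the right-hand side disappears by pair symmetry. For (ii), contract \eqref{B4} with $x^iy^kx^l$. For (iii), put $j=i$ and $l=k$ in \eqref{B3} and sum. The derivative terms vanish, $P^{ik}_{ik}=0$ and $P^{ki}_{ik}=|B|^2$.
\end{proof}

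\subsection{Two algebraic lemmas}

The first lemma produces a real structure from the right-hand side of Corollary~\ref{consequences}(i). It is the key step in both classifications.

\begin{lem}\label{real}
Let $B$ be a skew-symmetric product on a Hermitian vector space $V$ such that
\begin{equation}\label{key}
\alt_{i,k}\big(P^{jl}_{ik}+P^{lj}_{ik}\big)=0.
\end{equation}
Put $V_0=\{x: B_x=0\}$ and $V'=V_0^{\perp}$. Then:
\begin{enumerate}
\item[(i)] there is a unique antiunitary involution $\theta$ of $V'$ with $B_{\theta x}=-B_x^*$;
\item[(ii)] in a unitary basis consisting of a $\theta$-fixed basis of $V'$ and a basis of $V_0$, we have $B^l_{ik}=\phi_{ikl}$, where $\phi$ is real, totally skew-symmetric and supported on $V'$;
\item[(iii)] $\tr B_x=0$ for all $x$, the image of $B$ spans $V'$, and $\kappa(x,y)=\tr(B_xB_y)$ is non-degenerate on $V'$.
\end{enumerate}
\end{lem}

\begin{proof}
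Write $B_r=B_{e_r}$. The numbers $P^{jl}_{ik}$ are the entries of the endomorphism $P=\sum_rB_r\otimes B_r^*$ of $V\otimes V$. If $\tau$ is the flip of $V\otimes V$, then $P^*=\tau P\tau$, and \eqref{key} says that $(1+\tau)P(1-\tau)=0$. Taking adjoints gives $(1-\tau)P(1+\tau)=0$. Therefore $P$ commutes with $\tau$, that is,
\begin{equation}\label{flip}
\sum_rB_r\otimes B_r^*=\sum_rB_r^*\otimes B_r.
\end{equation}
We may let $e_r$ run over a unitary basis of $V'$. The $B_r$ are then linearly independent, and by \eqref{flip} they span the same space as the $B_r^*$. So $B_{\theta x}=-B_x^*$ defines an antilinear involution of $V'$. Its matrix $U$ satisfies $\bar UU=I$, and it is symmetric by \eqref{flip}. Hence $U$ is unitary, which proves (i).

Let $\fk$ be the fixed space of $\theta$. For $x\in\fk$, the operator $B_x$ is skew-Hermitian and kills $V_0$, so its image lies in $V'$. Let $f(x,y,z)$ be the Hermitian product of $B(x,y)$ and $z$, for $x,y,z\in\fk$. Then $f$ is skew in $x,y$ and $f(x,z,y)=-\overline{f(x,y,z)}$. The imaginary part of $f$ is skew in the first two arguments and symmetric in the last two, so it vanishes. The real part is a $3$-form. This gives (ii).

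Finally, (iii) follows from (ii), since $\phi$ has no kernel on $\fk$ and $\kappa$ is negative definite on $\fk$.
\end{proof}

A basis as in (ii) will be called {\it adapted}. We denote by $b$ the complex bilinear form on $V'$ for which its $\theta$-fixed part is orthonormal. In an adapted basis,
\begin{equation}\label{conj}
\bar B^{jr}_i=-B^j_{ir},\qquad W_xy=-\sum_rN(x,y,e_r)\,B(x,e_r).
\end{equation}

The second lemma is a variant of the known fact that commuting linear maps of a semisimple Lie algebra belong to its centroid \cite{BZ}.

\begin{lem}\label{trilinear}
Let $\gamma$ be a trilinear form on a complex semisimple Lie algebra $\fs$, symmetric in its last two arguments. If $\gamma(x,[x,y],z)=0$ for all $x,y,z\in\fs$, then $\gamma=0$.
\end{lem}

\begin{proof}
Fix $z$ and write $\sigma(x,y)=\gamma(x,y,z)=\kappa(Sx,y)$, where $\kappa$ is the Killing form. By hypothesis $\sigma(x,[y,w])$ is alternating, so $\kappa([Sx,y],w)=\kappa(Sw,[x,y])$. This means that $\ad_{Sx}=S^{\dagger}\ad_x$, where $S^\dagger$ is the adjoint for $\kappa$. Therefore
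\[
\sigma(x,y)-\sigma(y,x)=\tr\big(S^\dagger\ad_{[x,y]}\big)=\tr\ad_{S[x,y]}=0,
\]
and $\gamma$ is totally symmetric. It follows that any two of the numbers $\gamma([w,x],y,z)$, $\gamma(x,[w,y],z)$ and $\gamma(x,y,[w,z])$ are opposite. So they all vanish, and $\gamma=0$ because $[\fs,\fs]=\fs$.
\end{proof}

\section{Flat structures from commutative associative algebras}

For $t\in\rr$, let $\cA_t$ be the real commutative algebra with basis $a_1,a_2$ and product
\begin{equation}\label{algebra}
a_1^2=(1-3t)\,a_1,\qquad a_1a_2=(1-3t)\,a_2,\qquad a_2^2=(3-t)\,a_1.
\end{equation}
It is associative. Indeed, for $t\neq\frac13$ it is two-dimensional with unit $a_1/(1-3t)$, and for $t=\frac13$ all triple products vanish.

Let $\fk$ be a Euclidean space with a product $[\,,]$ such that $\langle[x,y],z\rangle$ is a $3$-form. We call $\fk$ {\it $t$-admissible} if the Jacobi identity holds or if $t=\frac13$. Thus, for $t\neq\frac13$, an admissible $\fk$ is a compact Lie algebra with an invariant inner product. For admissible $\fk$, the bracket
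\[
[x\otimes a,y\otimes a']=[x,y]\otimes aa'
\]
makes $\fk\otimes\cA_t$ a Lie algebra. Its {\it standard} almost Hermitian structure is given by
\[
J(x\otimes a_1)=x\otimes a_2,\qquad g(x\otimes a_i,y\otimes a_j)=\delta_{ij}\langle x,y\rangle .
\]

\begin{prop}\label{model}
The standard structure on $\fk\otimes\cA_t$ is of class $G_1$ and satisfies $D^t=0$. If the product of $\fk$ is non-zero, then the structure is not quasi-K\"ahler, and $J$ is integrable only for $t=1$.
\end{prop}

\begin{proof}
For $\eps=(a_1-ia_2)/\sqrt2$, equation \eqref{algebra} becomes
\[
\eps^2=\sqrt2\,(-2t\eps-q\bar\eps),\qquad \eps\bar\eps=\sqrt2\,q\,(\eps+\bar\eps).
\]
Let $x_i$ be an orthonormal basis of $\fk$. Put $e_i=x_i\otimes\eps$ and $\phi_{ikl}=\sqrt2\,\langle[x_i,x_k],x_l\rangle$. Then
\begin{equation}\label{brackets}
[e_i,e_k]=\phi_{ikl}\,(-2t\,e_l-q\,\bar e_l),\qquad [\bar e_j,e_k]=q\,\phi_{jkl}\,(e_l+\bar e_l).
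\end{equation}
This is \eqref{torsion} with $B^l_{ik}=\phi_{ikl}$ and $N=-q\phi$. Now apply Lemma~\ref{recognition} to the Hermitian connection $D=0$.
\end{proof}

Let $K$ be a compact, simply connected Lie group with Lie algebra $\fk$. The simply connected group $G$ with Lie algebra $\fk\otimes\cA_t$ depends on the sign of $(1-3t)(3-t)$, as follows.
\[
\begin{array}{c|c|c}
t & \cA_t & G\\ \hline
t<\frac13 \ \text{ or }\ t>3 & \rr\times\rr & K\times K\\[2pt]
t=\frac13 & \text{nilpotent} & \text{$2$-step nilpotent}\\[2pt]
\frac13<t<3 & \cc & K^{\cc}\\[2pt]
t=3 & \rr[s]/(s^2) & K\ltimes\fk
\end{array}
\]
For $t=1$ we recover the complex Lie group $K^\cc$, and for $t=-1$ a bi-invariant metric on $K\times K$.

\begin{corol}\label{compact}
For every $t\in\rr$ there is a compact six-dimensional manifold of class $G_1$ which is not quasi-K\"ahler and on which $D^t$ has trivial holonomy. For $t<\frac13$ and for $t>3$ it can be taken to be $S^3\times S^3$.
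\end{corol}

\begin{proof}
Take $K=SU(2)$. The left invariant structure descends to $\Gamma\backslash G$ for any discrete subgroup $\Gamma$, and so do the parallel vector fields. It remains to choose $\Gamma$ cocompact. In the four rows of the table we take, respectively, the trivial group, a lattice given by Malcev's criterion, a cocompact lattice of $SL(2,\cc)$ \cite{Bor}, and a lattice of the vector group $\fk$.
\end{proof}

\begin{example}\label{KK}
For $t=0$ we identify $\cA_0$ with $\rr\times\rr$ by $a_1=(1,1)$ and $a_2=\sqrt3\,(1,-1)$. The standard structure on $\fk\oplus\fk$ is then
\begin{equation}\label{standard}
J(x,y)=\tfrac1{\sqrt3}\,(x+2y,\,-2x-y),\qquad |(x,y)|^2=\tfrac13\big(|x|^2+\langle x,y\rangle+|y|^2\big).
\end{equation}
Its first canonical connection is zero. So the theorem of \cite{ABD} that $\nabla^1=0$ forces a Hermitian Lie algebra to be abelian fails in the class $G_1$, even for semisimple Lie algebras.
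\end{example}

\begin{rem}
When $\fk$ is a Lie algebra, $\beta$ takes values in $\ad\fk$, so the standard structure has parallel Bismut torsion. Six-dimensional structures of that kind, including families on the groups in the table, were studied in \cite{AFS,Sch}. The point of Proposition~\ref{model} is the flatness of $D^t$.
\end{rem}

We now prove the converse of Proposition~\ref{model}. By \S\ref{lie}, it describes locally all manifolds of class $G_1$ on which $D^t$ is flat with parallel torsion.

\begin{teo}\label{parallel}
Let $t\neq\pm1$ and let $(\fg,J,g)$ be an almost Hermitian Lie algebra of class $G_1$ with $D^t=0$. Then $(\fg,J,g)$ is isomorphic to $\fk\otimes\cA_t$ with its standard structure, for some $t$-admissible $\fk$.
\end{teo}

\begin{proof}
The tensors $B$ and $N$ are parallel, so Corollary~\ref{consequences}(i) gives \eqref{key}. Choose an adapted basis, in which $B^l_{ik}=\phi_{ikl}$. By Corollary~\ref{consequences}(ii), $\tr W_x=q\tr B_x^2$. Summing over $x=e_i$ and using \eqref{conj}, we get
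\[
N_{ikl}\phi_{ikl}=-q\,|\phi|^2 .
\]
Corollary~\ref{consequences}(iii) gives $|N|^2=q^2|\phi|^2$. Hence $|N+q\phi|^2=0$, and the bracket \eqref{torsion} of $\fg$ is \eqref{brackets}. Finally, \eqref{B1} reduces to
\[
(4t^2-q^2)\,\cyc_{m,i,k}\,\phi_{ikr}\phi_{mrl}=0,
\]
where $4t^2-q^2=(3t-1)(t+1)$. So the product defined by $\phi$ satisfies the Jacobi identity unless $t=\frac13$.
\end{proof}

\begin{rem}
Let $X=x\otimes a_1+y\otimes a_2$ and let $\fk$ be a Lie algebra. The Koszul formula gives $\nabla^g_{x\otimes a_i}(y\otimes a_j)=[x,y]\otimes\Lambda_{ij}$, where
\[
\Lambda_{11}=\tfrac{1-3t}{2}\,a_1,\quad \Lambda_{12}=-\tfrac{1+5t}{2}\,a_2,\quad \Lambda_{21}=\tfrac{3-t}{2}\,a_2,\quad \Lambda_{22}=\tfrac{3-t}{2}\,a_1 .
\]
It follows that $g(R^g(X,JX)JX,X)=8(t^2-2t-1)\,|[x,y]|^2$. For $t=1-\sqrt2$, the compact simply connected manifold $K\times K$ therefore has zero Riemannian holomorphic sectional curvature, although it is not flat. Thus the Levi-Civita version of the constant holomorphic sectional curvature conjecture (see \cite{HW}) does not extend to the class $G_1$. This says nothing about the conjecture itself, whose Chern version was recently proved for non-zero constants \cite{WZ} and disproved for the constant zero \cite{QT}.
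\end{rem}

\section{The first canonical connection}

In this section $t=0$ and $D=\nabla^1$, and no assumption is made on the torsion. By $K\times K$ we always mean a product in which $K$ is compact, semisimple and simply connected, endowed with the structure \eqref{standard} for some invariant inner product on $\fk$. We allow $K$ to be trivial.

\subsection{Pair symmetric curvature}

On a nearly K\"ahler manifold, $\nabla^1$ has parallel skew torsion and pair symmetric curvature \cite{Gr,Ki,A}. We show that the groups of Example~\ref{KK} are the only other source of pair symmetric curvature in the class $G_1$.

\begin{teo}\label{main}
Let $(M,J,g)$ be an almost Hermitian manifold of class $G_1$. The curvature of $\nabla^1$ is pair symmetric if and only if $M$ is locally isomorphic to a product
\[
M_0\times(K\times K),
\]
where $M_0$ is nearly K\"ahler. If $M$ is complete and simply connected, the isomorphism is global.
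\end{teo}

The proof rests on Lemmas~\ref{pointwise} and~\ref{par}, in which $M$ is of class $G_1$ with pair symmetric curvature. Since $t=0$, Corollary~\ref{consequences}(i) is exactly \eqref{key}. So Lemma~\ref{real} applies at every point, and we use its notation.

\begin{lem}\label{pointwise}
At every point the following hold:
\begin{enumerate}
\item[(i)] $D_xN=0$ for all $x\in V$;
\item[(ii)] $N=-\phi+N_0$, where $N_0$ is a $3$-form supported on $V_0$;
\item[(iii)] $B$ is a semisimple Lie bracket on $V'$, and the fixed space $\fk$ of $\theta$ is a compact real form.
\end{enumerate}
\end{lem}

\begin{proof}
In an adapted basis $\bar B^{rl}_m=B^r_{lm}$. Hence \eqref{B1} says that the tensor
\[
Z(x,y,u,v)=N(B(x,y),u,v)
\]
has zero cyclic sum in $y,u,v$. Equation \eqref{B2} then becomes $\cyc_{m,i,k}D_mN_{ikl}=0$. Contracting with $x^mx^l$ shows that $D_mN_{ikl}$ is totally skew-symmetric. The cyclic sum therefore equals $3D_mN_{ikl}$, and (i) follows.

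The tensor $Z$ has the symmetries of a Riemann curvature tensor, so
\begin{equation}\label{Zsym}
Z(x,y,u,v)=Z(u,v,x,y).
\end{equation}
Taking $u\in V_0$ gives $N(V',V_0,V)=0$. Thus $N=N'+N_0$, with $N'$ supported on $V'$ and $N_0$ on $V_0$.

Define $\nu:\Lambda^2V'\to V'$ by $b(\nu(u,v),w)=N'(u,v,w)$. Then \eqref{Zsym} reads
\[
b(B(x,y),\nu(u,v))=b(\nu(x,y),B(u,v)).
\]
Since $B:\Lambda^2V'\to V'$ is onto, $\nu$ vanishes on the kernel of $B$, and $\nu=S\circ B$ for a $b$-symmetric endomorphism $S$ of $V'$. Both $B_x$ and $\nu(x,\cdot)=SB_x$ are $b$-skew, so $S$ commutes with every $B_x$. Consequently $B_{Sx}=SB_x$.

By \eqref{conj}, $W_x=-SB_x^2$ for $x\in V'$. The trace of $B$ vanishes identically on $M$, so taking the trace in Corollary~\ref{consequences}(ii) gives $\tr\big((S+I)B_x^2\big)=0$. Polarizing, we find
\[
0=\tr\big((S+I)B_xB_y\big)=\kappa\big((S+I)x,y\big),\qquad x,y\in V'.
\]
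Hence $S=-I$, which is (ii). The cyclic identity for $Z$ is now the Jacobi identity for $B$. The Killing form $\kappa$ is negative definite on $\fk$, and (iii) follows.
\end{proof}

\begin{lem}\label{par}
The tensors $B$ and $N$ are parallel. So are the subbundles $V_0$ and $V'$ and the form $b$.
\end{lem}

\begin{proof}
We work first on the dense open set where $\dim V_0$ is locally constant. There $V_0$, $V'$, $\theta$ and $b$ are smooth.

Let $u$ be a section of $V_0$ and let $v,w$ be sections of $V'$. By Lemma~\ref{pointwise}(ii), for any complex tangent vector $X$,
\[
(D_XN)(u,v,w)=\phi(D_Xu,v,w).
\]
Since $\phi$ has no kernel on $V'$, we obtain:
\begin{equation}\label{criterion}
D_X \text{ preserves } V_0 \text{ whenever } (D_XN)(V_0,V',V')=0 .
\end{equation}
By Lemma~\ref{pointwise}(i), this applies to every $X=x\in V$.

Next, \eqref{conj} and Lemma~\ref{pointwise}(ii) give $\bar B^{jr}_kN_{irl}+B^j_{kr}B^r_{il}=0$. So \eqref{B4} reduces to $D_{\bar j}N_{ikl}=D_iB^j_{kl}-D_kB^j_{il}$. The left-hand side is totally skew in $i,k,l$, and therefore
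\begin{equation}\label{skew}
(D_xB)(x,y)=0,\qquad D_{\bar j}N_{ikl}=2D_iB^j_{kl}.
\end{equation}
For a section $u$ of $V_0$ we have $(D_xB)(u,y)=-B(D_xu,y)=0$. As $D_iB^j_{kl}$ is totally skew in its lower indices, it vanishes when any one of them belongs to $V_0$. By \eqref{skew}, the criterion \eqref{criterion} also applies to $X=\bar e_j$. Thus $V_0$ is parallel, and so is $V'$.

On $V'$ we have $N(y,z,w)=-b(B(y,z),w)$. Differentiating in the direction of $x\in V$ and using Lemma~\ref{pointwise}(i), we get
\begin{equation}\label{Db}
b\big((D_xB)(y,z),w\big)=-(D_xb)\big(B(y,z),w\big),\qquad y,z,w\in V'.
\end{equation}
If $x\in V_0$, the left-hand side is zero, so $D_xb=0$. For $x,y,w\in V'$, put $\gamma(x,y,w)=(D_xb)(y,w)$. By \eqref{skew} and \eqref{Db}, $\gamma(x,B(x,y),w)=0$, and Lemma~\ref{trilinear} gives $\gamma=0$. Hence $D_xb=0$ for all $x\in V$.

Now \eqref{Db} gives $D_xB=0$, and \eqref{skew} gives $D_{\bar x}N=0$. So $N$ is parallel. In a unitary frame the matrix of $b$ satisfies $\bar b=b^{-1}$. Thus $D_x\bar b=0$, and by conjugation $D_{\bar x}b=0$. So $b$ is parallel, and so is $B$, which is determined by $N$ and $b$.

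By continuity, $DB=0$ and $DN=0$ on all of $M$. In particular $\dim V_0$ is constant, and the argument above is valid everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first canonical connection of a product is the product connection. So the condition is sufficient, by Proposition~\ref{model} and the result on nearly K\"ahler manifolds quoted above.

Conversely, assume that the curvature is pair symmetric. Let $E_0$ and $E'$ be the real distributions underlying $V_0$ and $V'$. They are $J$-stable and $D$-parallel. By Lemma~\ref{pointwise}(ii), $\xi$ is the sum of a tensor supported on $E_0$ and a tensor supported on $E'$. Therefore both distributions are $\nabla^g$-parallel, and $(\nabla^g_XJ)Y=0$ when $X$ belongs to one of them and $Y$ to the other. By de Rham's theorem, $M$ is locally a product $M_0\times M'$ of almost Hermitian manifolds. The splitting is global if $M$ is complete and simply connected. The factor $M_0$ is of class $G_1$ with $B=0$, so it is nearly K\"ahler.

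On $M'$ the torsion is parallel. In an adapted frame, the bracket $\{\,,\}$ is given by \eqref{brackets} with $t=0$. It is thus the Lie bracket of $\fk\otimes\cA_0$, up to rescaling the bracket of $\fk$ by $\sqrt2$. So the left-hand side of \eqref{bianchi} vanishes, and by \eqref{B3} the component $R_{i\bar jk\bar l}$ is symmetric in $i,k$. On the other hand, $b$ is parallel, so in an adapted frame $R_{i\bar jk\bar l}$ is skew in $k,l$. A tensor with both symmetries is zero. Since also $R(e_i,e_k)=0$, the connection on $M'$ is flat. By \S\ref{lie}, $M'$ is locally isomorphic to $K\times K$, and globally so if it is complete and simply connected.
\end{proof}

\subsection{Flat first canonical connections}

\begin{corol}\label{flat}
An almost Hermitian manifold of class $G_1$ has flat first canonical connection if and only if it is locally isomorphic to $\cc^k\times K\times K$. If it is complete, this is its universal cover.
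\end{corol}

\begin{proof}
Apply Theorem~\ref{main}. The factor $M_0$ has $B=0$ and $R=0$, so $N=0$ on it by Corollary~\ref{consequences}(iii). Hence $M_0$ is K\"ahler and flat. The converse follows from Proposition~\ref{model}.
\end{proof}

\begin{corol}
Let $M$ be a compact manifold of class $G_1$ with flat first canonical connection.
\begin{enumerate}
\item[(i)] If $M$ is simply connected, then $M$ is isomorphic to some $K\times K$.
\item[(ii)] If $M$ is not K\"ahler, then $\dim_\rr M\geq6$. In case of equality, $M$ is covered by $S^3\times S^3$ with the structure \eqref{standard}, which is unique up to scale.
\end{enumerate}
\end{corol}

\begin{rem}
If $J$ is integrable, then $N=0$, so $K$ is trivial and $M_0$ is K\"ahler. Thus Theorem~\ref{main} contains the K\"ahler rigidity of flat first canonical connections on Hermitian manifolds, for which we refer to \cite{GK,ABD,YZ}.
\end{rem}

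The last two examples show that the hypothesis on the Nijenhuis tensor cannot be removed. Without it the torsion need not be parallel, and $K\times K$ need not be rigid.

\begin{example}\label{tori}
On a flat torus of real dimension at least four, let $J_0$ be a constant orthogonal complex structure. Let $A\neq0$ be a constant skew-symmetric endomorphism anticommuting with $J_0$. For any smooth real function $f$, put $J=e^{fA}J_0e^{-fA}$. The connection $\nabla^g-df\otimes A$ is flat and preserves $g$ and $J$. Since $A$ anticommutes with $J$, it is the first canonical connection. The structure is K\"ahler only when $f$ is constant.
\end{example}

\begin{example}\label{triangles}
Let $r_1,r_2,r_3>0$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, with no summation, set
\[
[e_j,e_k]=-r_i^2\,\bar e_i,\qquad [\bar e_j,e_k]=r_ir_j\,e_i+r_ir_k\,\bar e_i,\qquad [\bar e_j,e_j]=0,
\]
and extend by conjugation. The Jacobi identity is immediate for three distinct indices. Up to symmetry, the remaining case is
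\[
[e_j,[\bar e_j,e_k]]=-r_i^2r_k^2\,e_k=[\bar e_j,[e_j,e_k]].
\]
Declare $e_1,e_2,e_3$ a unitary basis of type $(1,0)$. Lemma~\ref{recognition}, with $B^i_{jk}=r_jr_k$ and $N_{jki}=-r_i^2$, shows that $\nabla^1=0$. The structure is of class $G_1$ only when $r_1=r_2=r_3$, in which case it is that of Example~\ref{KK}. For nearby values the Killing form is still negative definite, so we obtain further flat first canonical connections on $S^3\times S^3$.
\end{example}

\begin{rem}
For $t\neq0$, Corollary~\ref{consequences}(i) is a differential equation rather than the algebraic condition \eqref{key}. We do not know whether, for $t\neq0,\pm1$, every compact manifold of class $G_1$ with flat $D^t$ has parallel torsion. By Theorem~\ref{parallel}, a positive answer would complete the classification for all $t\neq\pm1$.
\end{rem}

\end{document}
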